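# Matching a rotating domain to an inertial exterior with time steps longer than the orbital period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for the scalar wave equation around a rotating system. It couples a comoving inner domain, lying inside the light cylinder, to a spectral representation of the inertial field on outgoing light cones. The inner geometry needs no symmetry, and the rotation may accelerate and precess. The exterior equations are exact for every retained multipole, and helically symmetric solutions incur no time error. Let $\omega$ bound the speed of the interface and $\varepsilon$ the rate of change of the corotating data. For every $J$, we prove that Gauss and Radau IIA schemes of any order are stable and convergent for time steps up to a constant times $(\varepsilon+\omega^J)^{-1}$, uniformly in the spatial resolution. In an adiabatic evolution, the number of steps needed is then independent of the number of orbits, up to an error smaller than any power of $\varepsilon$.

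## 1. Introduction

Seen from a corotating frame, an inspiralling binary changes only on the radiation-reaction time scale. Brady, Creighton and Thorne [1] proposed to exploit this by taking implicit time steps on that scale. The light cylinder is an obstacle: beyond it the grid moves faster than light, and the corotating energy is indefinite.

Bonazzola, Jaramillo and Novak [2] avoided the light cylinder by joining a small rotating ball to an inertial shell. Their stroboscopic matching costs $O(N_\theta N_\varphi)$ operations, where $N_\theta,N_\varphi$ are the numbers of angular points. Their scheme is of second order in time, ends at an approximate Sommerfeld boundary, and takes at least $N_\varphi$ steps per orbit. Its stability is supported by tests, and variable angular velocity is left open.

Several other approaches are relevant. Dual coordinate frames [3], also with precession [4], are used in explicit binary evolutions. Long implicit-explicit steps have been demonstrated numerically for a scalar field on Schwarzschild space-time [5] and for a single black hole [6]. Exact radiation conditions have been used for the helically reduced equation [7], and formal two-timescale expansions describe slow departures from helical symmetry [8, 9]. Outside relativity, rotating bodies are treated by sliding meshes [10] and by boundary-element couplings [11]. A recent error analysis for waves on moving domains [12] assumes a time step comparable to the mesh size. We know of no scheme for a rotating, non-axisymmetric background that has been proved stable for steps spanning many orbits, uniformly in the spatial resolution.

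The aim of this paper is to give such a scheme, and thereby to justify the proposal of [1] for a linear scalar field. We keep the rotating ball of [2] and replace its outer shell by an exact polynomial representation on light cones. That representation is a form of Chu's ladder [13] and of the exact boundary conditions of [14, 15]. The main new ingredient is a positive energy for the coupled discrete system, whose growth rate due to rotation is smaller than any power of the rotation speed. It yields stability (Theorem 1), convergence (Theorem 2), and an error bound independent of the number of orbits (Theorem 3).

Section 2 sets up the model and Section 3 describes the scheme. Section 4 contains the analysis, and Section 5 discusses its scope.

## 2. Light cylinder and mathematical model

We take the speed of light and the radius of the interface $S$ as units. Inertial and comoving positions are related by $\bar x=Q(t)x$, where $Q(t)$ is a rotation and $\dot Qx=Q(\Omega\times x)$. The vector $\Omega(t)$ is prescribed.

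The inner domain $\mathcal O$ is the unit ball, possibly with finitely many interior bodies removed. We assume it is connected and Lipschitz. The comoving field $u(t,x)=\Phi(t,Q(t)x)$ satisfies

$$\partial_t(\varrho\dot u+B\cdot\nabla u)+\nabla\cdot(B\dot u-K\nabla u)=f, \tag{1}$$

with a Dirichlet or natural condition on each body. This is the wave equation of a metric with $\varrho=-\sqrt{-g}\,g^{00}$, $B^i=-\sqrt{-g}\,g^{0i}$ and $K^{ij}=\sqrt{-g}\,g^{ij}$. The flat problem of [2] has $\varrho=1$, $B=-\Omega\times x$ and $K=I-B\otimes B$. Outside $S$ the field obeys the flat wave equation. The field and its conormal flux are continuous across $S$.

We assume that $\Omega$ is $C^1$, that $\varrho,B,K$ are $C^1$ in time with values in $L^\infty$, and that

$$\begin{gathered}|\Omega|\le\omega\le\beta<1,\qquad |\dot\Omega|\le C_0\varepsilon\omega,\qquad \varrho\ge C_0^{-1},\qquad K\ge C_0^{-1}I,\\ \|(\varrho,B,K)\|_\infty\le C_0,\qquad \|\partial_t(\varrho,B,K)\|_\infty\le C_0\varepsilon,\end{gathered} \tag{2}$$

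with $\omega>0$ and $0<\varepsilon\le1$. The condition $\beta<1$ places $S$ inside the light cylinder, as in [2]. Fix an integer $J\ge4$, as large as desired, and put

$$\lambda=\varepsilon+\omega^J .$$

Constants $c,C>0$ depend only on $\mathcal O,\beta,C_0,J$ and the Runge–Kutta method, unless indicated. They never depend on $\omega$, $\varepsilon$, the final time or the resolution.

Let $V\subset H^1(\mathcal O)$ be the space defined by the Dirichlet conditions, and $(\cdot,\cdot)$ the $L^2(\mathcal O)$ product. Write $w_\ell$ for the degree-$\ell$ spherical harmonic part of $w|_S$. A dot between harmonics denotes the $L^2(S)$ product. Define

$$m(v,w)=(\varrho v,w),\quad g(v,w)=(B\cdot\nabla v,w)-(v,B\cdot\nabla w),\quad a(u,w)=(K\nabla u,\nabla w).$$

With $\mathcal N=-\partial_r\Phi|_S$ expressed in the comoving frame, the weak form of (1) is

$$m(\ddot u,w)+g(\dot u,w)+a(u,w)+(\dot\varrho\dot u+\dot B\cdot\nabla u,w)+\sum_\ell\mathcal N_\ell\cdot w_\ell=(f,w). \tag{3}$$

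The trace and Poincaré inequalities give

$$\sum_\ell(\ell+1)|u_\ell|^2\le C\|u\|_{H^1}^2,\qquad \|u\|_{H^1}^2\le C\Big(a(u,u)+\sum_\ell|u_\ell|^2\Big). \tag{4}$$

The inertial time derivative is

$$D=\partial_t-A,\qquad A=(\Omega\times x)\cdot\nabla .$$

On harmonics of degree $\ell$, the operator $A$ is skew and has norm $\ell|\Omega|$.

Neither natural energy controls long steps. The corotating one is indefinite outside the light cylinder. The inertial one is changed by the torque of the rotating system, and estimating it requires the test function $Au$, which a general inner discretization does not contain.

## 3. Numerical strategy

### 3.1 Matching to null infinity

For $r\ge1$ we use the retarded time $t=\bar t-r+1$, where $\bar t$ is inertial time, and write

$$\Phi\big(\bar t,rQ(t)\hat x\big)=r^{-1}\sum_\ell\psi_\ell(t,r)(\hat x).$$

Fix $\ell$, drop it as an index, and let a prime denote $\partial_r$ at fixed $t$. Put $\Lambda=\ell(\ell+1)$ and $\Lambda_r=\Lambda/r^2$. The wave equation and the flux become

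$$\xi'=D\psi'+\Lambda_r\psi,\qquad \xi:=\psi'-D\psi,\qquad \mathcal N_\ell=\psi(1)-\xi(1). \tag{5}$$

Outgoing solutions are polynomials in $1/r$. Let $\gamma_{kj}=(k+j)!/[2^jj!(k-j)!]$ for $0\le j\le k$, and $\gamma_{kj}=0$ for $j>k$. For harmonics $q_0(t),\dots,q_\ell(t)$ of degree $\ell$, set

$$\psi=\sum_{j=0}^\ell\gamma_{\ell j}q_jr^{-j},\qquad y_k=\sum_{j=0}^k\gamma_{kj}q_j\quad(0\le k\le\ell).$$

The map $q\mapsto y$ is triangular and invertible, with $\psi(1)=y_\ell$ and $\psi(\infty)=y_0$. With the conventions $y_{-1}=y_0$ and $y_{\ell+1}=0$, define

$$\kappa(y,w)=\sum_{k=0}^\ell(y_{k-1}-y_{k+1})\cdot w_k,\qquad e(y,w)=\sum_{k<\ell}(2k+1)\,y_k\cdot w_k+(\ell+1)\,y_\ell\cdot w_\ell .$$

Telescoping gives $\kappa(y,y)=|y_0|^2$.

**Lemma 1.** *The function $\psi$ solves (5) if and only if*

$$(2k+1)y_k+D(y_{k-1}-y_{k+1})=0,\qquad 0\le k<\ell. \tag{6}$$

*In that case $\mathcal N_\ell=(\ell+1)y_\ell+Dy_{\ell-1}$, so that*

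$$\kappa(Dy,w)+e(y,w)=\mathcal N_\ell\cdot w_\ell\quad\text{for all }(w_0,\dots,w_\ell). \tag{7}$$

*Moreover, for every $y$,*

$$e(y,y)=|\psi(1)|^2+\int_1^\infty\big(|\psi'|^2+\Lambda_r|\psi|^2\big)\,dr. \tag{8}$$

*Proof.* Comparing powers of $r$ shows that (5) is equivalent to $Dq_{j+1}=q_j$ for $j<\ell$. The identity $\gamma_{k+1,j+1}-\gamma_{k-1,j+1}=(2k+1)\gamma_{kj}$, with $\gamma_{-1,j}:=\gamma_{0j}$, gives

$$D(y_{k+1}-y_{k-1})-(2k+1)y_k=(2k+1)\sum_{j\le k}\gamma_{kj}(Dq_{j+1}-q_j).$$

This proves the equivalence. Next, $\gamma_{\ell,j+1}-\gamma_{\ell-1,j+1}=(\ell-j)\gamma_{\ell j}$ gives $D(y_\ell-y_{\ell-1})=\ell y_\ell+\psi'(1)$. The formula for $\mathcal N_\ell$ follows.

Identity (8) does not involve $A$, so take $A=0$. Along a solution, both sides have time derivative $2\mathcal N_\ell\cdot\dot y_\ell-2|\dot y_0|^2$. To see this, take $w=\dot y$ in (7), and multiply (5) by $\dot\psi$ and integrate. Every state is reached from zero by a solution $q_j=\partial_t^{\ell-j}q$ with $q$ vanishing in the past. ∎

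Given $y_\ell=u_\ell(t)$, the *ladder* (6) is a linear system of ordinary differential equations for $y_0,\dots,y_{\ell-1}$. Indeed, it determines the differences $D(y_{k+1}-y_k)$ successively from $y$. By uniqueness for the exterior Dirichlet problem, every field generated from rest inside $S$ has this form. By an *exact solution* we mean a solution of (3) and (7) for all $\ell$.

### 3.2 Implementation

Let $V_h\subset V$ be any finite-dimensional space whose traces on $S$ are exactly the sums of harmonics of degree at most $L$. An example is a conforming multi-domain spectral space whose outermost subdomain is a spherical shell. We assume neither rotation invariance nor inverse inequalities.

Let $\mathbb V_h$ consist of the collections $U=(u,(y_{\ell k}))$ with $u\in V_h$, $0\le k\le\ell\le L$, and $y_{\ell\ell}=u_\ell$. Write test elements as $W=(w,(w_{\ell k}))$. Sum $\kappa$ and $e$ over $\ell\le L$, and put

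$$s(U,W)=a(u,w)+e(U,W)-\kappa(AU,W).$$

The semi-discrete problem for the state $Y=(U,v)\in\mathbb V_h\times V_h$ is $\dot u=v$ together with

$$m(\dot v,w)+g(v,w)+\kappa(\dot U,W)+s(U,W)+(\dot\varrho v+\dot B\cdot\nabla u,w)=(f,w) \tag{9}$$

for all $W\in\mathbb V_h$. The ladder determines $\dot y$, and the inner equation then determines $\dot v$. Thus (9) has the form $\dot Y=\mathcal L(t)Y+F(t)$. We measure states by

$$\|Y\|^2=\|u\|_{H^1}^2+\|v\|_{L^2}^2+e(U,U),$$

so that $\|F\|\le C\|f\|_{L^2}$. This norm also controls the $L^2$ norm of the waveform $\sum_\ell y_{\ell0}$ at null infinity.

**The scheme** is the $\nu$-stage Gauss or Radau IIA method applied to (9). The steps $\delta t_n=t_{n+1}-t_n$ may vary. The stage times are denoted $t_{ni}$.

The exterior has $O(L^3)$ unknowns, as many as one spectral shell with $O(L)$ radial points. In the azimuthal index, $A$ is diagonal for a fixed axis and tridiagonal in general, so applying the exterior equations costs $O(L^3)$. The matching itself consists of $y_{\ell\ell}=u_\ell$ and the flux of Lemma 1. It costs $O(L^2)=O(N_\theta N_\varphi)$ per stage, even under precession. The rotation $Q(t)$ is applied only when inertial output is wanted.

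## 4. Stability and accuracy

### 4.1 Conservation of helical symmetry

We first invert the stationary form $s$, uniformly in $L$. For an integer $N$ and a linear functional $G$ on $\mathbb V_h$, define

$$|U|_N^2=\|u\|_{H^1}^2+\sum_\ell(\ell+1)\sum_{k<\ell}(1+\ell-k)^{2N}|y_{\ell k}|^2,\qquad |G|_N^*=\sup_W\frac{G(W)}{|W|_{-N}} .$$

Since $(2k+1)(1+\ell-k)\ge\ell+1$, we have $c|U|_{-1}\le\|(U,0)\|\le C|U|_0$. The form $\kappa$ couples only neighbouring sites, so (2) and (4) give

$$|\kappa(U,W)|\le C_N|U|_N|W|_{-N},\qquad|\dot s(U,W)|\le C_N\varepsilon|U|_N|W|_{-N}. \tag{10}$$

**Lemma 2.** *The problem $s(U,\cdot)=G$ has a unique solution. For $N\ge0$, and for $G$ differentiable in time in the second estimate,*

$$|U|_N\le C_N|G|^*_{N+4},\qquad|\dot U|_N\le C_N\big(|\dot G|^*_{N+4}+\varepsilon|G|^*_{N+8}\big).$$

*The same holds for the transposed problem $s(\cdot,U)=G$.*

*Proof.* Complexify and diagonalize $-A$. Its eigenvalues are $i\mu$ with $|\mu|\le\beta\ell$. Each component satisfies

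$$(2k+1)y_k+i\mu(y_{k-1}-y_{k+1})=G_k,\qquad k<\ell .$$

Gaussian elimination gives $y_k=R_ky_{k+1}+\zeta_k$, where $R_{-1}=1$, $\zeta_{-1}=0$ and

$$P_k=2k+1+i\mu R_{k-1},\qquad R_k=i\mu/P_k,\qquad\zeta_k=G_k/P_k-R_k\zeta_{k-1}.$$

The Bessel polynomials $\theta_k(z)=\sum_j\gamma_{kj}z^{k-j}$ satisfy $\theta_{k+1}=(2k+1)\theta_k+z^2\theta_{k-1}$. Hence $P_k=\theta_{k+1}(i\mu)/\theta_k(i\mu)$. The classical formula [16, §10.49(iv)]

$$\mu^{-2k}|\theta_k(i\mu)|^2=\sum_{j=0}^k\frac{(2j)!\,(k+j)!}{(j!)^2(k-j)!\,(2\mu)^{2j}}$$

has a right side that increases with $k$. Therefore $|R_k|\le1$, which is also trivially true for $\mu=0$. It follows that

$$|P_k|\ge\max(|\mu|,\,2k+1-|\mu|)\ge k+\tfrac12,\qquad |R_k|\le\beta\quad\text{if }k\ge\tfrac12(1+\beta)\ell. \tag{11}$$

Let $\Gamma^2=(\ell+1)^{-2}\sum_{k<\ell}(1+\ell-k)^{2N+8}|G_k|^2$. The sum of $(\ell+1)\Gamma^2$ over all components is at most $(|G|^*_{N+4})^2$. By (11), $|G_k/P_k|\le2\Gamma(1+\ell-k)^{-N-3}$, and so

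$$|\zeta_k|\le C_N\Gamma(1+\ell-k)^{-N-2}.$$

After elimination, the exterior contributes $Zu_\ell+i\mu\zeta_{\ell-1}$ to the inner equation, where $Z=\ell+1+i\mu R_{\ell-1}$. We have $|Z-(\ell+1)|\le\beta\ell$. By (4), the reduced inner problem is coercive and its right side is bounded by $C_N|G|^*_{N+4}$ in the dual of $H^1$. This gives existence, uniqueness and the bound on $\|u\|_{H^1}$.

Back substitution reads $y_k=\sum_{i=k}^\ell R_k\cdots R_{i-1}\zeta_i$, with $\zeta_\ell:=u_\ell$. Put $d=(1-\beta)(\ell-k)/2$. The terms with $\ell-i\ge d/2$ sum to at most $C_N\Gamma(1+\ell-k)^{-N-1}$. By (11), each remaining term contains at least $d/2-2$ factors of modulus at most $\beta$. Hence

$$|y_k|\le C_N(\Gamma+|u_\ell|)(1+\ell-k)^{-N-1}.$$

Squaring and summing proves the first estimate. The second follows from $s(\dot U,\cdot)=\dot G-\dot s(U,\cdot)$ and (10). Finally, multiplying site $k$ by $(-1)^{\ell-k}$ in both arguments transposes $\kappa$. The transposed problem is therefore the original one with $A$ replaced by $-A$. ∎

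Suppose that $\Omega,\varrho,B,K,f$ are constant in time. The solution of $s(U,W)=(f,w)$ gives an equilibrium $(U,0)$ of (9), and hence a fixed point of the scheme for every step size. Its exterior is an exact outgoing helical wave. The $O(\delta t^2)$ violation of helical symmetry and the outer reflections reported in [2] are both absent.

### 4.2 An energy across the light cylinder

**Proposition.** *There is a quadratic form $H_t$ on states such that*

$$c\|Y\|^2\le H_t(Y)\le C\|Y\|^2,\qquad|(\partial_tH_t)(Y)|\le C\varepsilon\|Y\|^2,$$

*and whose associated scalar product satisfies*

$$H_t(\mathcal L(t)Y,Y)\le C\lambda\|Y\|^2. \tag{12}$$

*Proof.* Every state lies on a solution of (9) with $f=0$. Given the first two bounds, it suffices to show that $\frac d{dt}H_t(Y(t))\le C\lambda\|Y\|^2$ along such solutions.

*i) Inner domain.* Take $w=v$ and use $g(v,v)=0$. Then $H_{\rm in}=\frac12m(v,v)+\frac12a(u,u)$ satisfies

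$$\dot H_{\rm in}\le-\sum_\ell\mathcal N_\ell\cdot v_\ell+C\varepsilon\|Y\|^2. \tag{13}$$

*ii) High multipoles.* We combine a cut-off rotation with a Morawetz multiplier [17]. Absorbing weak superradiance in this way is in the spirit of [18]. Since $\psi$ solves (5) exactly, the multiplier need not belong to the discrete space.

Put $\Theta=\frac12(|\xi|^2+|D\psi|^2-\Lambda_r|\psi|^2)$. Multiplying (5) by $D\psi$, $A\psi$, $\xi$ and $\psi$, and using the skewness of $A$, gives

$$\begin{aligned}(\xi\cdot D\psi)'&=\tfrac12\partial_t(|\psi'|^2+\Lambda_r|\psi|^2),\\ (\xi\cdot A\psi)'&=\partial_t(\psi'\cdot A\psi)-\psi'\cdot\dot A\psi,\\ \Theta'&=\tfrac12\partial_t(|\psi'|^2-\Lambda_r|\psi|^2)+\Lambda r^{-3}|\psi|^2,\\ (\xi\cdot\psi)'&=\partial_t(\psi'\cdot\psi)+|\xi|^2-|D\psi|^2+\Lambda_r|\psi|^2.\end{aligned}$$

Choose

$$\sigma=r-1,\qquad\delta=\frac{1-\beta}4,\qquad\rho=\frac{\delta}{2\omega\sqrt J},\qquad\chi=\Big(1+\frac{\rho^2}{\sigma^2}\Big)^{-J/2}.$$

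For $i\le3$, and with $C_J$ depending only on $J$,

$$\begin{gathered}|\chi^{(i)}|\le C_J\chi\sigma^{-i},\qquad0\le\chi'\le J\rho^2\chi\sigma^{-3},\\ \chi\le\min\{1,(\sigma/\rho)^J\},\qquad\omega r(1-\chi)\le\beta+\delta/2.\end{gathered} \tag{14}$$

The last bound follows from $\sigma(1-\chi)\le\min(\sigma,J\rho^2/2\sigma)\le\rho\sqrt J$.

The four identities combine into

$$\mathcal J'=\partial_t\mathcal E+\mathcal B-(1-\chi)\psi'\cdot\dot A\psi, \tag{15}$$

where

$$\begin{aligned}\mathcal J&=\xi\cdot D\psi+(1-\chi)\,\xi\cdot A\psi+\delta\big(\chi\Theta+\tfrac12\chi'\xi\cdot\psi-\tfrac14\chi''|\psi|^2\big),\\ \mathcal E&=\tfrac12(1+\delta\chi)|\psi'|^2+\tfrac12(1-\delta\chi)\Lambda_r|\psi|^2+(1-\chi)\psi'\cdot A\psi+\delta\big(\tfrac12\chi'\psi'\cdot\psi-\tfrac14\chi''|\psi|^2\big),\\ \mathcal B&=\delta\chi'|\xi|^2-\chi'\xi\cdot A\psi+\delta\big(\Lambda\chi r^{-3}-\tfrac14\chi'''\big)|\psi|^2.\end{aligned}$$

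Let $\mathcal E_0=\frac12(|\psi'|^2+\Lambda_r|\psi|^2)$. By (14), $r|\chi'|+r^2|\chi''|\le C$. Also $|A\psi|\le\omega\sqrt\Lambda\,|\psi|$. Hence there is $\ell_0$, depending only on $J$ and $\beta$, such that for $\ell\ge\ell_0$ we have $\Lambda\ge4C_J$ and

$$|\mathcal E-\mathcal E_0|\le(\beta+\tfrac52\delta)\mathcal E_0\le(1-\delta)\mathcal E_0 .$$

By (8), the form $H_\ell=\int_1^\infty\mathcal E\,dr+\frac12|y_\ell|^2$ is uniformly equivalent to $e(y,y)$. Its explicit time derivative is $\int(1-\chi)\psi'\cdot\dot A\psi\,dr$, which has modulus at most $C\varepsilon\,e(y,y)$ by (2) and (14).

Young's inequality gives

$$\mathcal B\ge\Big(\frac{\delta\Lambda\chi}{r^3}-\frac{\delta|\chi'''|}4-\frac{\omega^2\Lambda\chi'}{4\delta}\Big)|\psi|^2 .$$

For $\sigma\ge1$ we have $\sigma^{-3}\le8r^{-3}$. By (14), each negative term is then at most half the positive one. For $\sigma\le1$ we have $\chi'+|\chi'''|\le C\rho^{-J}\le C\omega^J$. Thus $\mathcal B\ge-C\omega^J\mathcal E_0$ everywhere.

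At $r=1$, $\chi=\chi'=\chi''=0$, so $\mathcal J(1)=\xi\cdot\dot\psi=(y_\ell-\mathcal N_\ell)\cdot v_\ell$. At infinity, $\mathcal J=-(1-\delta)|Dy_0|^2\le0$. Integrating (15) yields

$$\dot H_\ell\le\mathcal N_\ell\cdot v_\ell+C\lambda\,e(y,y),\qquad\ell\ge\ell_0. \tag{16}$$

*iii) Low multipoles.* Now let $y$ collect the ladders with $\ell<\ell_0$, a space of bounded dimension, and let $z_0=(y_{\ell0})_{\ell<\ell_0}$. We construct $H_{\rm low}$ such that

$$\dot H_{\rm low}\le\sum_{\ell<\ell_0}\mathcal N_\ell\cdot v_\ell+C\lambda\|Y\|^2. \tag{17}$$

Taking $w=\dot y$ in (7) gives

$$\tfrac12\tfrac d{dt}e(y,y)=\sum_{\ell<\ell_0}\mathcal N_\ell\cdot v_\ell-|\dot z_0|^2+\kappa(Ay,\dot y). \tag{18}$$

Let $\omega_0$ be a small constant, fixed below. If $\omega\ge\omega_0$, take $H_{\rm low}=\frac12e(y,y)$. The ladder gives $|\dot y|\le C(|\dot z_0|+|y|)$. The last two terms of (18) are therefore at most $C|y|^2\le C\omega_0^{-J}\omega^J|y|^2$, which proves (17).

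Suppose that $\omega<\omega_0$. Polarizing $\kappa(y,y)=|z_0|^2$ and using the skewness of $A$, we obtain

$$\kappa(Ay,\dot y)=\tfrac12\tfrac d{dt}\kappa(Ay,y)-\tfrac12\kappa(\dot Ay,y)+\dot z_0\cdot Az_0. \tag{19}$$

The last term expresses superradiance [19]. To control it, we construct linear functions $z_1,\dots,z_J$ of the state such that

$$|z_i|\le C\|Y\|,\qquad|\dot z_i-z_{i-1}|\le C\varepsilon\|Y\|. \tag{20}$$

Call a functional $z(Y)=m(v,\tilde w)+G(U)$, with $\tilde w\in V_h$, *admissible* if $\|\tilde w\|_{H^1}$ and all $|G|_N^*$ are bounded by constants $C_N$, and the same norms of their time derivatives by $C_N\varepsilon$. The components of $z_0$ are admissible. Given an admissible $z$, solve $s(\cdot,W)=-G$ and put

$$z^+(Y)=m(v,w)+g(u,w)+\kappa(U,W)+m(u,\tilde w).$$

By Lemma 2 and (10), $z^+$ is admissible. By (9),

$$\dot z^+=-s(U,W)+m(v,\tilde w)+O(\varepsilon)\|Y\|=z+O(\varepsilon)\|Y\|.$$

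Iterating this componentwise proves (20).

We now add cross terms, as in hypocoercivity arguments [20]. Put $\bar\mu=\ell_0\omega$, $z_{-1}=\dot z_0$ and $n_i=\bar\mu^{2i+2}|z_i|^2$. For $0\le i<J$,

$$\tfrac d{dt}(z_i\cdot z_{i+1})=|z_i|^2+z_{i-1}\cdot z_{i+1}+O(\varepsilon)\|Y\|^2 .$$

Multiplying by $2\bar\mu^{2i+2}$ and applying Young's inequality gives

$$n_i-n_{i-1}\le n_{i+1}-n_i+2\bar\mu^{2i+2}\tfrac d{dt}(z_i\cdot z_{i+1})+C\varepsilon\|Y\|^2 .$$

Sum over $i$, and let $\Sigma=\sum_{i=0}^{J-1}\bar\mu^{2i+2}z_i\cdot z_{i+1}$. Then

$$-|\dot z_0|^2+\dot z_0\cdot Az_0\le\tfrac12(n_0-n_{-1})\le\tfrac12n_J+\dot\Sigma+C\varepsilon\|Y\|^2 .$$

Since $n_J\le C\omega^{2J+2}\|Y\|^2$, equations (18) and (19) prove (17) for

$$H_{\rm low}=\tfrac12e(y,y)-\tfrac12\kappa(Ay,y)-\Sigma .$$

The last two terms are $O(\omega)\|Y\|^2$, with a constant independent of $\omega_0$. Their explicit time derivatives are $O(\varepsilon)\|Y\|^2$.

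*iv) Conclusion.* Let $H=H_{\rm in}+H_{\rm low}+\sum_{\ell\ge\ell_0}H_\ell$. By (4), $H$ is equivalent to $\|Y\|^2$ once $\omega_0$ is small enough. The interface fluxes cancel in the sum of (13), (16) and (17). ∎

### 4.3 Stability for long time steps

Let $\alpha=(\alpha_{ij})$ and $b_i$ be the Runge–Kutta coefficients. Gauss and Radau IIA methods have the following properties [21, §§IV.5, IV.12, IV.14].

- The weights $b_i$ are positive, and $(b_i\alpha_{ij}+b_j\alpha_{ji}-b_ib_j)$ is positive semidefinite.
- The matrix $\alpha$ is invertible, and $\Delta\alpha^{-1}$ has positive definite symmetric part for some positive diagonal matrix $\Delta$.
- They are collocation methods. A smooth function $Y$ therefore satisfies their stage and update formulas with defects at most $C\delta t_n^\nu\int_{t_n}^{t_{n+1}}\|\partial_t^{\nu+1}Y\|\,dt$.

We allow arbitrary forcings $F_{ni}$ and defects $d_{ni}$:

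$$\begin{gathered}Z_{ni}=\delta t_n\big(\mathcal L(t_{ni})E_{ni}+F_{ni}\big),\\ E_{ni}=E_n+\sum_j\alpha_{ij}Z_{nj}+d_{ni},\qquad E_{n+1}=E_n+\sum_ib_iZ_{ni}+d_{n0}.\end{gathered} \tag{21}$$

The scheme is the case $F_{ni}=F(t_{ni})$, $d_{ni}=0$, with $t_0=0$.

**Theorem 1.** *Assume (2) and*

$$\delta t_n\le\frac c{\varepsilon+\omega^J}. \tag{22}$$

*Then (21) is uniquely solvable. With $\mathcal R_n=\delta t_n\sum_i\|F_{ni}\|+\sum_{i\ge0}\|d_{ni}\|$,*

$$\|E_n\|\le Ce^{C\lambda t_n}\Big(\|E_0\|+\sum_{j<n}\mathcal R_j\Big).$$

*The constants are independent of $V_h$ and $L$.*

*Proof.* We use the Runge–Kutta energy argument for time-dependent norms, as in [22]. Consider one step, and write $\langle\cdot,\cdot\rangle=H_{t_n}$. This product differs from $H_{t_{ni}}$ by $O(\varepsilon\delta t_n)$. So (12) gives, for $\tilde Z_i=Z_{ni}-\delta t_nF_{ni}$,

$$\langle\tilde Z_i,E_{ni}\rangle\le C\lambda\delta t_n\big(\|E_{ni}\|+\|\tilde Z_i\|\big)\|E_{ni}\|. \tag{23}$$

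Put $X=\max_i\|E_{ni}\|$ and $R=\|E_n\|+\mathcal R_n$. We have

$$Z_{ni}=\sum_j(\alpha^{-1})_{ij}(E_{nj}-E_n-d_{nj}),$$

so $\|Z_{ni}\|\le C(X+R)$. Pair this identity with $\Delta_{ii}E_{ni}$ and sum over $i$. Coercivity of $\Delta\alpha^{-1}$ and (23) give

$$X^2\le C\lambda\delta t_n(X+R)X+CRX .$$

Under (22) it follows that $X\le CR$ and $\|Z_{ni}\|\le CR$. In particular the square linear system for the stages is injective, and hence solvable.

By linearity we may treat $E_n$ and the perturbations separately. The perturbations contribute at most $C\mathcal R_n$ to $E_{n+1}$. Without perturbations, the first property above and (23) give

$$\langle E_{n+1},E_{n+1}\rangle\le\langle E_n,E_n\rangle+2\sum_ib_i\langle Z_{ni},E_{ni}\rangle\le(1+C\lambda\delta t_n)\langle E_n,E_n\rangle .$$

Passing to $H_{t_{n+1}}$ costs a factor $1+C\varepsilon\delta t_n$. Iteration completes the proof. ∎

### 4.4 Comparison with the exact solution

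Let $(u,y)$ be an exact solution on $[0,T]$. Let $\Pi:V\to V_h$ be any time-independent bounded linear map with $(\Pi w)_\ell=w_\ell$ for $\ell\le L$. Define

$$Y^*=\big((\Pi u,(y_{\ell k})_{\ell\le L}),\ \Pi\dot u\big),\qquad\eta=u-\Pi u,$$

and the spatial approximation error

$$\mathcal A_h=\sup_{[0,T]}\sum_{j=0}^2\|\partial_t^j\eta\|_{H^1}+\int_0^T\sum_{j=1}^3\|\partial_t^j\eta\|_{H^1}\,dt .$$

The undifferentiated error $\eta$ does not appear under the integral, so a stationary spatial error does not accumulate. Let $Y_n$ be the numerical solution and $Y_h(t)$ the solution of (9), with the same initial value.

**Theorem 2.** *Assume (2), (22), $u\in C^{\nu+2}([0,T];V)$ and $\Omega\in C^\nu$. With $\delta t=\max_n\delta t_n$,*

$$\max_{t_n\le T}\|Y_n-Y^*(t_n)\|\le Ce^{C\lambda T}\Big(\|Y_0-Y^*(0)\|+\mathcal A_h+\delta t^\nu\int_0^T\|\partial_t^{\nu+1}Y^*\|\,dt\Big).$$

*The same bound without the last term holds for $Y_h-Y^*$, and requires only $u\in C^3([0,T];V)$.*

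All time derivatives here are corotating ones.

*Proof.* The ladders of $Y^*$ are exact, and test functions in $V_h$ do not see degrees above $L$. By (3), $Y^*$ therefore satisfies (9) with right side

$$(f,w)-G(w)-(\dot\varrho\dot\eta+\dot B\cdot\nabla\eta,w),\qquad G(w)=m(\ddot\eta,w)+g(\dot\eta,w)+a(\eta,w).$$

Solve $s(\hat U,W)=G(w)$. Lemma 2 gives

$$\sup_t|\hat U|_0\le C\mathcal A_h,\qquad\int_0^T|\partial_t\hat U|_0\,dt\le C(1+\varepsilon T)\mathcal A_h .$$

Put $\tilde Y=Y^*+(\hat U,0)$. The term $G$ is absorbed in $s$, and

$$\dot Y^*=\mathcal L\tilde Y+F+\tilde F .$$

Here $\tilde F$ comes from the $L^2$ source $\dot B\cdot\nabla(\hat u-\eta)-\dot\varrho\dot\eta$, so $\|\tilde F\|\le C\varepsilon\mathcal A_h$.

Thus the values of $\tilde Y$ satisfy (21), with $Z_{ni}=\delta t_n\dot Y^*(t_{ni})$, forcing $F+\tilde F$, and

$$\|d_{ni}\|\le C\int_{t_n}^{t_{n+1}}\big(\delta t^\nu\|\partial_t^{\nu+1}Y^*\|+|\partial_t\hat U|_0\big)\,dt .$$

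Apply Theorem 1 to $\tilde Y(t_n)-Y_n$, and absorb $1+\varepsilon T$ in the exponential. For the last assertion, $\tilde Y-Y_h$ solves the differential equation with forcing $\tilde F+(\partial_t\hat U,0)$. The Proposition and Gronwall's inequality bound it as claimed. ∎

### 4.5 Adiabatic evolution

Finally we remove the time derivatives of the solution from the time error, and assume slowness only of the data.

**Theorem 3.** *Assume (2) and $\omega^J\le\varepsilon$. Suppose that the field and the source vanish for $t\le0$, and that for $t\le T=1/\varepsilon$ and every $j\ge1$,*

$$\|f\|_{L^2}\le C_0,\qquad|\partial_t^j\Omega|+\|\partial_t^j(\varrho,B,K)\|_\infty+\|\partial_t^jf\|_{L^2}\le C_j\varepsilon^j .$$

*Starting from $Y_0=0$, take $M\ge2/c$ equal steps on $[0,T]$, with $c$ as in (22). Then for every integer $p\ge1$,*

$$\max_n\|Y_n-Y_h(t_n)\|\le C\big(M^{-\nu}+\varepsilon^p\big).$$

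*If the exact solution belongs to $C^3([0,T];V)$, then also*

$$\max_n\|Y_n-Y^*(t_n)\|\le C\big(\mathcal A_h+M^{-\nu}+\varepsilon^p\big).$$

*Here $C$ depends additionally on $p$ and finitely many $C_j$. It is independent of $\varepsilon$, $\omega$, $M$, $V_h$ and $L$.*

*Proof.* We have $\lambda T\le2$ and $\lambda\delta t\le2/M$, so (22) holds. We construct a slow approximate solution, following the usual method for problems with two time scales [23]. Define

$$(\mathcal DU)(W)=m(\ddot u,w)+g(\dot u,w)+\kappa(\dot U,W)+(\dot\varrho\dot u+\dot B\cdot\nabla u,w),$$

and solve successively

$$s(U_0,W)=(f,w),\qquad s(U_{j+1},\cdot)=-\mathcal DU_j .$$

The $i$th time derivative of $s$ satisfies the second bound in (10) with $\varepsilon^i$ in place of $\varepsilon$. Differentiating these equations and applying Lemma 2 gives, by induction,

$$|\partial_t^iU_j|_N\le C_{i,j,N}\,\varepsilon^{i+j}.$$

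All $U_j$ vanish for $t\le0$. Write $u^{(j)}$ for the inner component of $U_j$, and set

$$Y^p=\Big(\sum_{j\le p}U_j,\ \sum_{j<p}\dot u^{(j)}\Big).$$

By construction,

$$s\Big(\sum_{j\le p}U_j,W\Big)+\Big(\mathcal D\sum_{j<p}U_j\Big)(W)=(f,w).$$

Comparison with (9) shows that $\dot Y^p-\mathcal LY^p-F$ is the sum of $(\dot U_p,0)$ and the forcing produced by the source $\dot B\cdot\nabla u^{(p)}$. Its norm is at most $C\varepsilon^{p+1}$. Also $\|\partial_t^{\nu+1}Y^p\|\le C\varepsilon^{\nu+1}$.

The Proposition now gives $\|Y_h-Y^p\|\le C\varepsilon^p$ on $[0,T]$. Theorem 1 gives

$$\|Y_n-Y^p(t_n)\|\le CT\big(\varepsilon^{p+1}+\delta t^\nu\varepsilon^{\nu+1}\big)=C\big(\varepsilon^p+M^{-\nu}\big).$$

This proves the first estimate. The second follows from the last assertion of Theorem 2. ∎

## 5. Discussion and conclusions

The scheme keeps the light-cylinder condition and the $O(N_\theta N_\varphi)$ matching cost of [2]. It also allows accelerating and precessing rotation, a non-axisymmetric inner geometry, an exact exterior and any order in time, with proofs of stability and convergence.

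The main gain is in the number of steps. For a gravitationally driven inspiral with orbital speed of order $\omega$, the quadrupole formula [24] suggests $\varepsilon\sim\omega^6$ in our units. The interval of Theorem 3 then contains of order $\omega^{-5}$ orbits, and the method of [2] takes at least of order $N_\varphi\omega^{-5}$ steps. Here a time error of order $\tau\ge\varepsilon^p$ requires only $O(\tau^{-1/\nu})$ steps. Since $J$ is arbitrary, the same conclusion holds for any power-law relation between the two time scales.

The results have definite limits. They concern a linear scalar field, prescribed motion and a flat exterior. The positivity of $K$ excludes horizons and ergoregions in the inner domain. The constants grow with $J$, and we have not optimized them. Long steps keep fast free oscillations bounded but do not resolve them. We have not analysed the cost of the inner implicit solve, and we report no computations. Extending the energy of Section 4.2 to tensor fields and excised black holes remains open.
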